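\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Alternate sign peaks: a short proof]{A short construction of
alternate sign peaks along a boundary geodesic for a semilinear
Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\e^2\Delta v-v+f(v)=0$, with zero Dirichlet data
and an odd nonlinearity $f$, in a bounded domain which has a plane of
symmetry and meets it in a strictly convex section. D'Aprile and Pistoia
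proved that for small $\e$ there are solutions whose peaks form a closed
chain near the boundary and alternate in sign. We give a short,
self-contained proof of their theorem. The effect of the boundary and the
interaction of the peaks are written as squares of $H^1$ norms, and the
chain is obtained from one packing problem for points in convex position.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the singularly perturbed problem
\begin{equation}\label{pb}
\e^2\Delta v-v+f(v)=0\ \hbox{ in }\Omega,\qquad
v=0\ \hbox{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a bounded domain and $\e>0$ is small.
The model nonlinearity is $f(v)=|v|^{p-2}v$ with $p>2$ subcritical.
Equations of this kind occur in models of chemotaxis and pattern formation.

Ni and Wei \cite{nw} showed that the least energy solution has a single
peak, which moves as far from $\partial\Omega$ as possible when $\e\to0^+$.
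A more elementary proof was later found by del Pino and Felmer \cite{df}.
Nodal solutions with two peaks were obtained by Noussair and Wei \cite{now},
and nodal solutions with more peaks by D'Aprile and Pistoia \cite{dp1}. In
\cite{dp} the same authors constructed closed chains of arbitrarily many
peaks of alternate sign, lying near a convex plane geodesic of
$\partial\Omega$. Our purpose is to give a simpler proof of this last result.

Let us state the hypotheses, with the labels they have in \cite{dp}. The
function $f:\R\to\R$ is of class $C^{1+\sigma}$ on bounded intervals, for
some $\sigma>0$, and:
\begin{itemize}
\item[(f1)] $f$ is odd and $f'(0)=0$;
\item[(f3)] the equation $\Delta w-w+f(w)=0$ in $\R^N$ has a unique positive
solution $w$ which vanishes at infinity and is maximal at the origin, and
the kernel of $\Delta-1+f'(w)$ in $H^2(\R^N)$ is spanned by
$\partial_1w,\dots,\partial_Nw$.
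\end{itemize}
The growth condition (f2) of \cite{dp} will not be needed. It is classical
(see \cite{gnn}) that $w$ is radial and decreasing and that, for some $c_0>0$,
\begin{equation}\label{decay}
|y|^{\frac{N-1}2}e^{|y|}w(y)\to c_0,\qquad
\frac{|\nabla w(y)|}{w(y)}\to1\qquad\hbox{as }|y|\to\infty.
\end{equation}
We identify $\R^2$ with the plane $\{x_3=\dots=x_N=0\}$, and we denote by
$\nu_z$ the outward unit normal at $z\in\partial\Omega$. On the domain we
assume:
\begin{itemize}
\item[(a1)] $\Omega$ is bounded, of class $C^2$, and invariant under each
reflection $x_i\mapsto-x_i$, $i=3,\dots,N$;
\item[(a2)] the relative boundary of $\Omega_0:=\Omega\cap\R^2$ has a
connected component $\Gamma$ such that $\nu_z\cdot(z-z')>0$ for all distinct
$z,z'\in\Gamma$.
\end{itemize}
We write $\dd_{\partial\Omega}$ and $\dd_\Gamma$ for the distances from
$\partial\Omega$ and from $\Gamma$, and we set
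$\gamma_t:=\{x\in\Omega_0\,|\,\dd_\Gamma(x)=t\}$.

\begin{theorem}\label{main}
Assume (f1), (f3), (a1) and (a2). For every sufficiently large even integer
$k$ there is $\delta=\delta_k>0$, with $\delta_k\to0$ as $k\to\infty$, such
that the following holds. For small $\e$, problem \eqref{pb} has a solution
$v_\e\in H^2(\Omega)\cap H^1_0(\Omega)$, even in $x_3,\dots,x_N$, and there
are points $P^\e_1,\dots,P^\e_k\in\Omega_0$ such that, as $\e\to0^+$,
\begin{equation}\label{profile}
\max_{x\in\overline\Omega}\Big|v_\e(x)-\sum_{i=1}^k(-1)^i
w\Big(\frac{x-P_i^\e}{\e}\Big)\Big|\le e^{-\frac{\delta+o(1)}{\e}}.
\end{equation}
If $(P_1^*,\dots,P_k^*)$ is a limit point of $(P^\e_1,\dots,P^\e_k)$ as
$\e\to0^+$, then $P_1^*,\dots,P_k^*$ lie in cyclic order on the closed curve
$\gamma_\delta$, and
\begin{equation}\label{chain}
|P_i^*-P_{i+1}^*|=2\delta\qquad\forall i=1,\dots,k
\qquad(P^*_{k+1}:=P_1^*).
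\end{equation}
\end{theorem}

Given $\delta_0>0$, choose $k$ with $\delta_k<\delta_0$. Since the right hand
side of \eqref{profile} is $o(e^{-\frac{\delta}{2\e}})$, this gives
\cite[Theorem 1.1]{dp} in full.

Let us describe the proof. The overall plan is that of \cite{dp}, and follows
the method used by Gui and Wei \cite{gw} for the Neumann problem. One
minimizes a reduced energy whose exponential rate is governed by
\begin{equation}\label{phi}
\varphi(\p):=\min_{i\ne j}\Big\{\dd_{\partial\Omega}(P_i),\
\frac{|P_i-P_j|}2\Big\},\qquad\p=(P_1,\dots,P_k).
\end{equation}
In \cite{dp} the reduction and the expansion of the energy are quoted from
earlier papers, and the boundary term rests on the asymptotics obtained in
\cite{nw} by viscosity methods. A local maximum of $\varphi$ is then found by
tuning the parameter $\delta$ and examining, case by case, the boundary of a
set of configurations. We use none of these results, and we proceed
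differently at three points.

First, let $S$ be the alternating sum of the rescaled peaks $w_i$. We show
that the reduced energy is, to leading order,
\[
\frac12\,{\rm dist}_{H^1(\R^N)}\big(S,H^1_0(\Omega/\e)\big)^2
-\sum_{i<j}(-1)^{i+j}\,\|\min\{w_i,w_j\}\|_{H^1(\R^N)}^2 .
\]
Each of these squares is bounded from above by a tail of $w$, and from below
by an integral over one unit ball. No pointwise study of the boundary
correction is needed, and no interaction constant has to be computed.

Second, we remove the kernel of the linearized operator by adding a term of
finite rank. The operator for $k$ peaks is then, up to a small error, the
product of $k$ invertible operators for one peak. Adding such a term is a
classical device of E.~Schmidt (see \cite{vt}), and passing from the
invertibility at one bump to that at many distant bumps is a familiar idea
(see \cite{an}).

Third, we define $\delta$ as the maximum of a packing function over
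\emph{all} configurations in convex position. The classical inequality by
which the projection onto a convex set decreases distances then forces the
maximizers onto $\gamma_\delta$. Sliding points along $\gamma_\delta$, as in
\cite{dp}, shows that the chain is closed.

Besides \eqref{decay}, we use only textbook results. Section 2 carries out
the reduction and estimates the reduced energy. Section 3 solves the packing
problem and concludes the proof of Theorem \ref{main}.

\section{The reduction process}

Our solutions will satisfy $|v|\le w(0)+1$. We may therefore replace $f$, for
$|t|>w(0)+1$, by its tangent lines at $\pm(w(0)+1)$. After decreasing
$\sigma$ we have $\sigma\le1$, $H^1(\R^N)\subset L^{2+\sigma}(\R^N)$, and
\begin{equation}\label{holder}
|f'(t)|\le C,\qquad|f'(t)-f'(s)|\le C|t-s|^\sigma\qquad\forall s,t\in\R.
\end{equation}
In particular $|f'(t)|\le C|t|^\sigma$, $|f(t)|\le C|t|^{1+\sigma}$ and
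$|F(t)|\le C|t|^{2+\sigma}$, where $F(t):=\int_0^tf$. From \eqref{decay} we get
\begin{equation}\label{tail}
w(y)\le Ce^{-|y|},\qquad
\int_{|y|>t}\big(|\nabla w|^2+w^2\big)\le Ce^{-2t}\quad\forall t>0.
\end{equation}

We work in the variable $y=x/\e$ and put $\Omega_\e:=\Omega/\e$. Let $H$ be
the space of functions in $H^1(\R^N)$ which are even in $y_3,\dots,y_N$, with
scalar product $\la u,v\ra=\int(\nabla u\cdot\nabla v+uv)$ and norm
$\|\cdot\|$. Let $H_\e:=H\cap H^1_0(\Omega_\e)$, functions being extended by
zero, and let $E$ be the orthogonal projection of $H$ onto $H_\e$. The
functional
\[
J(u):=\frac12\|u\|^2-\int_{\R^N}F(u)
\]
is of class $C^2$ on $H$. We regard $J'(u)$ as a vector and $J''(u)$ as a
self-adjoint operator. By \eqref{holder} and H\"older's inequality,
\begin{equation}\label{hess}
\|J''(u)\|\le C,\qquad\|J''(u)-J''(v)\|\le C\|u-v\|^\sigma .
\end{equation}
If $u\in H_\e$ and $EJ'(u)=0$, then $u(x/\e)$ is a weak solution of
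\eqref{pb}, because by (a1) every test function can be averaged over the
reflections.

Fix $k\ge2$ and a compact set $\cN\subset\Omega_0^k$ of configurations of
distinct points. \emph{All the estimates of this section are uniform for
$\p\in\cN$ as $\e\to0^+$.} We set
\begin{gather*}
p_i:=P_i/\e,\qquad w_i:=w(\cdot-p_i),\qquad W_i:=(-1)^iw_i,\\
S:=\sum_{i=1}^kW_i,\qquad h:=S-ES,\qquad\rho:=\varphi(\p)/\e .
\end{gather*}
Thus $\rho\to\infty$, and the open balls of radius $\rho$ centred at the
points $p_i$ are disjoint and contained in $\Omega_\e$. The equation for $w$
reads
\begin{equation}\label{weak}
\la W_i,v\ra=\int f(W_i)v\qquad\forall v\in H.
\end{equation}
We begin with the approximate solution $S$. We write
$w_i\wedge w_j:=\min\{w_i,w_j\}$.

\begin{lemma}\label{ansatz}
We have $\|h\|\le Ce^{-\rho}$, $\|J'(S)\|\le Ce^{-(1+\frac\sigma4)\rho}$, and
\[
J(S)=kJ(w)-\sum_{i<j}(-1)^{i+j}\|w_i\wedge w_j\|^2
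+O\big(e^{-(2+\frac\sigma2)\rho}\big).
\]
\end{lemma}

\begin{proof}
Cutting off each $W_i$ in the annulus $\rho-1<|y-p_i|<\rho$ turns $S$ into an
element of $H_\e$. Hence $\|h\|={\rm dist}(S,H_\e)\le Ce^{-\rho}$ by
\eqref{tail}.

Let $a(y)\ge b(y)$ be the two largest among $w_1(y),\dots,w_k(y)$. Since
$|y-p_i|+|y-p_j|\ge2\rho$ for $i\ne j$, \eqref{tail} gives
$ab\le Ce^{-2\rho}$ and $b\le Ce^{-\rho}$. Therefore
\begin{equation}\label{ab}
\int ab^{1+\sigma}\le Ce^{-(2+\frac\sigma2)\rho}\int b^{\sigma/2}
\le Ce^{-(2+\frac\sigma2)\rho}.
\end{equation}
At each point $y$ we expand $f'(S)$, $f(S)$ and $F(S)$ around the term $W_i$
of largest modulus. All the other terms are $O(b)$, and
$a^\sigma b^2\le ab^{1+\sigma}$. So, with $R:=f(S)-\sum_if(W_i)$, we obtain
from \eqref{holder}
\begin{gather}
\Big|f'(S)-\sum_if'(W_i)\Big|\le Cb^\sigma,\qquad|R|\le Ca^\sigma b,
\label{taylor1}\\
\Big|F(S)-\sum_iF(W_i)-\sum_{i\ne j}f(W_i)W_j\Big|\le Cab^{1+\sigma}.
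\label{taylor2}
\end{gather}
By \eqref{weak}, $\la J'(S),v\ra=-\int Rv$. As $R^2\le Cab^{1+\sigma}$, the
bound on $J'(S)$ follows from \eqref{ab}. Next, \eqref{weak}, \eqref{ab} and
\eqref{taylor2} give
\[
J(S)=kJ(w)-\sum_{i<j}(-1)^{i+j}\la w_i,w_j\ra
+O\big(e^{-(2+\frac\sigma2)\rho}\big).
\]
Finally, let $m:=w_i\wedge w_j$. The functions $w_i-m=(w_i-w_j)^+$ and
$w_j-m=(w_j-w_i)^+$ are orthogonal in $H$. Hence
\begin{align*}
\la w_i,w_j\ra-\|m\|^2&=\la w_i,w_j-m\ra+\la w_j,w_i-m\ra\\
&=\int f(w_i)(w_j-w_i)^++\int f(w_j)(w_i-w_j)^+.
\end{align*}
Both integrands are $O(ab^{1+\sigma})$, and we conclude by \eqref{ab}.
\end{proof}

Put $Z_{il}:=\partial_lw_i$ for $i=1,\dots,k$ and $l=1,2$. Since
$f(w)\in H^1(\R^N)$, we have $w\in H^3(\R^N)$, so $S$ and $Z_{il}$ are $C^1$
functions of $\p$ with values in $H$. We introduce the penalized functional
\[
I(u)=I_\p(u):=J(u)+\frac12\sum_{i,l}\la u-S,Z_{il}\ra^2,\qquad u\in H.
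\]
It also satisfies \eqref{hess}, and $I(S)=J(S)$, $I'(S)=J'(S)$. Let
$A:=I''(S)$.

\begin{lemma}\label{linear}
For small $\e$, the operator $EA:H_\e\to H_\e$ is invertible and its inverse
is uniformly bounded. Moreover $\|Ah-h\|=o(\|h\|)$.
\end{lemma}

\begin{proof}
Define compact self-adjoint operators $T$, $\Pi$ and $B$ on $H$ by
\[
\la Tu,v\ra=\int f'(w)uv,\qquad
\Pi u=\sum_{l=1}^2\la u,\partial_lw\ra\,\partial_lw,\qquad B=T-\Pi .
\]
By (f3) and evenness, the kernel of $\Id-T$ is spanned by $\partial_1w$ and
$\partial_2w$. This kernel contains the range of $\Pi$ and is orthogonal to
the range of $\Id-T$. So $(\Id-B)u=0$ implies $(\Id-T)u=\Pi u=0$, whence
$u=0$. By the Fredholm alternative, $\Id-B$ is invertible.

Let $B_i$ be the conjugate of $B$ by the translation which takes $w$ to
$w_i$. In operator norm,
\begin{equation}\label{far}
B_iB_j=o(1)\quad(i\ne j),\qquad(\Id-E)B_i=o(1).
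\end{equation}
Indeed, $B$ is a norm limit of finite sums of operators $\la\cdot,g\ra\,g'$
with $g,g'\in H$ compactly supported. If $B$ is replaced by such a sum, both
products vanish for large $\rho$.

Since $f'$ is even, \eqref{taylor1} and \eqref{far} yield
\[
A=\Id-\sum_iB_i+o(1)=(\Id-B_1)\cdots(\Id-B_k)+o(1).
\]
Thus $\|Au\|\ge c\|u\|$ on $H$, with $c>0$ independent of $\e$ and $\p$.
Also $(\Id-E)A=\Id-E+o(1)$, by \eqref{far}. For $u\in H_\e$ it follows that
$\|EAu\|\ge(c-o(1))\|u\|$. This proves the first claim, because $EA$ is
self-adjoint on $H_\e$. Taking adjoints we get $A(\Id-E)=\Id-E+o(1)$, which
proves the second.
\end{proof}

\begin{proposition}\label{reduction}
For small $\e$ there is a continuous map $\p\in\cN\mapsto u_\p\in H_\e$, of
class $C^1$ in the interior of $\cN$, such that $EI_\p'(u_\p)=0$ and
$\|u_\p-S\|\le Ce^{-\rho}$. The reduced energy
$M_\e(\p):=I_\p(u_\p)-kJ(w)$ satisfies
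\begin{equation}\label{expansion}
M_\e(\p)=\Big(\frac12+o(1)\Big)\|h\|^2
-\sum_{i<j}(-1)^{i+j}\|w_i\wedge w_j\|^2
+O\big(e^{-(2+\frac\sigma4)\rho}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $U:=ES=S-h$. Taylor's formula at $S$, \eqref{hess} and Lemma
\ref{linear} give
\begin{align*}
I(U)&=J(S)-\la J'(S),h\ra+\big(\tfrac12+o(1)\big)\|h\|^2,\\
I'(U)&=J'(S)-h+o(\|h\|).
\end{align*}
As $Eh=0$, the vector $g:=EI'(U)$ satisfies $\|g\|\le\|J'(S)\|+o(\|h\|)$.

Consider the map $\psi\mapsto\psi-(EA)^{-1}EI'(U+\psi)$ on the ball
$\|\psi\|\le\theta$ of $H_\e$. Its derivative is
$(EA)^{-1}E\big(A-I''(U+\psi)\big)$. This has norm at most
$C(\|h\|+\theta)^\sigma\le\frac12$, if $\theta$ is a small fixed number and
$\e$ is small. The image of $0$ has norm $O(\|g\|)=o(1)$. So the map has a
unique fixed point $\psi$ in the ball, and $\|\psi\|\le C\|g\|$. We set
$u_\p:=U+\psi$. The operator $EI''(u_\p)$ is invertible on $H_\e$, so the
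regularity in $\p$ follows from uniqueness and the implicit function theorem.
Finally
\[
I(u_\p)=I(U)+\la g,\psi\ra+O(\|\psi\|^2)=I(U)+O(\|g\|^2),
\]
and all the estimates follow from Lemma \ref{ansatz}.
\end{proof}

Only the exponential rate of $M_\e$ will matter, and it can be read off from
\eqref{expansion}.

\begin{proposition}\label{rate}
Assume that
\begin{equation}\label{same}
|P_i-P_j|>2\varphi(\p)\quad\hbox{whenever }\p\in\cN,\ i\ne j
\hbox{ and }i+j\hbox{ is even}.
\end{equation}
Then $M_\e(\p)=e^{-\frac{2\varphi(\p)+o(1)}\e}$ uniformly on $\cN$.
\end{proposition}

\begin{proof}
Where $w_i\wedge w_j=w_j$ we have $|y-p_j|\ge\frac12|p_i-p_j|$, and likewise
with $i$ and $j$ exchanged. This gives the upper bound in
\begin{equation}\label{overlap}
e^{-\frac{|P_i-P_j|+o(1)}\e}\le\|w_i\wedge w_j\|^2
\le Ce^{-\frac{|P_i-P_j|}\e},
\end{equation}
by \eqref{tail}. The lower bound follows from \eqref{decay}, on integrating
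$(w_i\wedge w_j)^2$ over the unit ball centred at $\frac12(p_i+p_j)$. By
\eqref{same} and compactness, there is $\kappa>0$ such that
\[
M_\e(\p)=\Big(\frac12+o(1)\Big)\|h\|^2
+\sum_{i<j,\ i+j\ {\rm odd}}\|w_i\wedge w_j\|^2
+O\big(e^{-(2+\kappa)\rho}\big).
\]
In particular $M_\e(\p)\le Ce^{-2\rho}$.

For the lower bound it suffices, by compactness, to consider sequences
$\e\to0^+$, $\p\to\bar\p\in\cN$. Given $\eta>0$, we have to show that one of
the squares above is eventually at least $e^{-2(\varphi(\bar\p)+\eta)/\e}$.
If $\varphi(\bar\p)=\frac12|\bar P_i-\bar P_j|$ for some $i,j$, then $i+j$ is
odd and \eqref{overlap} applies. Otherwise
$\varphi(\bar\p)=\dd_{\partial\Omega}(\bar P_i)$ for some $i$. Choose
$x\notin\overline\Omega$ with $|x-\bar P_i|<\varphi(\bar\p)+\eta$. Avoiding
finitely many hyperplanes, we may assume that the distances $|x-\bar P_j|$
are all different. On the unit ball centred at $x/\e$ we have $h=S$, and by
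\eqref{decay} the term of $S$ with the nearest centre dominates the others.
Integrating $S^2$ over this ball, we find
$\|h\|^2\ge e^{-2(\varphi(\bar\p)+\eta)/\e}$ for small $\e$.
\end{proof}

It remains to pass from critical points of $M_\e$ to solutions. We use a
standard bound, which is \cite[Theorem 8.25]{gt} applied on balls of fixed
radius. Let $G\subset\R^N$ be a bounded domain, and let $\zeta\in H^1(G)$
solve $\Delta\zeta+q\zeta=g$ with $|q|\le C_0$ and with $|\zeta|\le\mu$ on
$\partial G$. Then
\begin{equation}\label{sup}
\|\zeta\|_{L^\infty(G)}\le C(N,C_0)
\big(\mu+\|\zeta\|_{L^2(G)}+\|g\|_{L^\infty(G)}\big).
\end{equation}

\begin{lemma}\label{critical}
Let $\e$ be small and let $\p$ be a critical point of $M_\e$ in the interior
of $\cN$. Then $v(x):=u_\p(x/\e)$ belongs to $H^2(\Omega)\cap H^1_0(\Omega)$
and solves \eqref{pb} with the original nonlinearity. Moreover
$|u_\p-S|\le Ce^{-\rho}$ everywhere.
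\end{lemma}

\begin{proof}
Let $c_{il}:=\la u_\p-S,Z_{il}\ra$, and let $p_{jn}$, $n=1,2$, be the
coordinates of $p_j$. The derivatives of $u_\p$ with respect to $\p$ lie in
$H_\e$, so they are orthogonal to $I_\p'(u_\p)$. Since
$\partial S/\partial p_{jn}=-(-1)^jZ_{jn}$, we get
\[
0=\frac{\partial M_\e}{\partial p_{jn}}
=\sum_{i,l}c_{il}\Big[(-1)^j\la Z_{jn},Z_{il}\ra
+\Big\la u_\p-S,\frac{\partial Z_{il}}{\partial p_{jn}}\Big\ra\Big].
\]
The matrix of this system tends to a diagonal matrix with entries
$\pm\|\partial_1w\|^2$. Hence every $c_{il}$ vanishes, and
$EJ'(u_\p)=EI'_\p(u_\p)=0$.

The function $\zeta:=u_\p-S$ solves
\[
\Delta\zeta-\zeta+f(S+\zeta)-f(S)=-R\quad\hbox{in }\Omega_\e,
\]
and $f(S+\zeta)-f(S)$ is a bounded multiple of $\zeta$. We have
$\|\zeta\|\le Ce^{-\rho}$, $|R|\le Ce^{-\rho}$ by \eqref{taylor1}, and
$|\zeta|=|S|\le Ce^{-\rho}$ outside $\Omega_\e$. So \eqref{sup} gives
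$|\zeta|\le Ce^{-\rho}$. In particular $|u_\p|\le w(0)+o(1)$, and the
modification of $f$ plays no role. Finally $v\in H^2(\Omega)$, since
$\Delta v\in L^2(\Omega)$ and $\partial\Omega$ is $C^2$
(\cite[Theorem 8.12]{gt}).
\end{proof}

\section{A packing problem}

By (a1), the normal $\nu_z$ lies in $\R^2$ for every
$z\in\partial\Omega\cap\R^2$. So $\Gamma$ is a simple closed $C^2$ curve with
normal $\nu$. By (a2) it bounds a convex open set $D\subset\R^2$, and
$\nu_z\cdot(z-x)>0$ for $z\in\Gamma$ and $x\in\overline D\setminus\{z\}$.

Since $\partial\Omega$ is $C^2$, it has a tubular neighbourhood of some width
$r>0$. Thus, for $0<t<r$,
\[
\gamma_t=\{z-t\nu_z\,|\,z\in\Gamma\}=\{x\in D\,|\,\dd_\Gamma(x)=t\}
\]
is a simple closed $C^1$ curve on which $\dd_{\partial\Omega}=\dd_\Gamma=t$.
Its normal at $X=z-t\nu_z$ is $\nu_X:=\nu_z$. Moreover
\begin{equation}\label{convex}
\nu_X\cdot(X-Y)>0\qquad\hbox{for distinct }X,Y\in\gamma_t,
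\end{equation}
because $Y+t\nu_X$ is a point of $\overline D$ different from $z=X+t\nu_X$.

Let $K$ be the compact set of configurations $\p\in\overline D^{\,k}$ in
\emph{convex position}. By this we mean that there are unit vectors
$n_1,\dots,n_k\in\R^2$ with
\begin{equation}\label{position}
n_i\cdot(P_i-P_j)\ge0\qquad\forall i,j.
\end{equation}
By \eqref{convex}, $K$ contains $(\gamma_t)^k$ for $0<t<r$. Let
$\varphi_\Gamma$ be given by \eqref{phi} with $\dd_\Gamma$ in place of
$\dd_{\partial\Omega}$, and define
\[
\delta=\delta_k:=\max_K\varphi_\Gamma>0.
\]
The discs of radius $\delta$ centred at the points of a maximizer are
disjoint and contained in $D$. Hence $k\pi\delta_k^2\le|D|$, and
$\delta_k\to0$.

\begin{proposition}\label{packing}
Let $k\ge3$ be so large that $3\delta<r$, and let $\p$ maximize
$\varphi_\Gamma$ on $K$. Then all the points $P_i$ lie on $\gamma_\delta$,
and $|P_i-P_j|=2\delta$ if and only if $P_i$ and $P_j$ are consecutive on
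$\gamma_\delta$.
\end{proposition}

\begin{proof}
We first observe:
\begin{itemize}
\item[($*$)] if $X,Y\in\gamma_\delta$ and $0<|X-Y|\le2\delta$, then $X$ is
not a critical point of the function $|\cdot-Y|$ on $\gamma_\delta$.
\end{itemize}
Otherwise $Y=X-t\nu_X$, with $0<t\le2\delta$ by \eqref{convex}, and then
$\dd_\Gamma(Y)=\delta+t\ne\delta$.

\emph{Step 1: maximizers which lie on $\gamma_\delta$.} Let
$\q\in(\gamma_\delta)^k$ be a maximizer, numbered cyclically. Call a pair of
its points \emph{tight} if their distance is $2\delta$. Consider the arc from
$Q_{i+1}$ to $Q_{i-1}$ which avoids $Q_i$. The function $|\cdot-Q_i|$ is at
least $2\delta$ at its endpoints. If it were at most $2\delta$ at an interior
point, it would have an interior minimum contradicting ($*$). So only
consecutive pairs can be tight.

Suppose that some consecutive pair is not tight. Then, as long as there is a
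tight pair, some point belongs to exactly one tight pair. By ($*$) we can move
this point slightly along $\gamma_\delta$ so that this pair is loosened and no
new tight pair appears. After finitely many moves all the distances exceed
$2\delta$. Now move the points along the normals to $\gamma_t$, with $t$
slightly larger than $\delta$. This gives an element of $K$ with
$\varphi_\Gamma>\delta$, which is impossible. So all consecutive pairs are
tight.

\emph{Step 2: every maximizer lies on $\gamma_\delta$.} Let $\p$ be a
maximizer, with $n_i$ as in \eqref{position}. Since $P_i\in D$ and
$\dd_\Gamma(P_i)\ge\delta$, there is $t_i\ge0$ such that
$Q_i:=P_i+t_in_i\in\gamma_\delta$. Expanding the square and using
\eqref{position}, we obtain
\begin{equation}\label{push}
|Q_i-Q_j|^2\ge|P_i-P_j|^2+|t_in_i-t_jn_j|^2\ge4\delta^2+|t_in_i-t_jn_j|^2
\qquad(i\ne j).
\end{equation}
So $\q$ is a maximizer too. By Step 1 and \eqref{push}, $t_in_i=t_jn_j$
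whenever $Q_i$ and $Q_j$ are consecutive. Hence all the vectors $t_in_i$ are
equal to one vector $\xi$. Then \eqref{position} gives
$\xi\cdot(Q_i-Q_j)\ge0$ for all $i,j$, that is, $\xi\cdot Q_i$ does not depend
on $i$. By \eqref{convex}, no three points of $\gamma_\delta$ are collinear.
Therefore $\xi=0$ and $\p=\q$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $k\ge4$ be even and such that $3\delta<r$. By Proposition \ref{packing},
the maximizers of $\varphi_\Gamma$ on $K$ form a compact set of configurations
of distinct points of $\gamma_\delta$. The cyclic order of the points is
locally constant on this set. So the maximizers which are numbered
counterclockwise form a nonempty compact set $\Sigma$, at positive distance
from the other maximizers. Every element of $\Sigma$ satisfies \eqref{chain}.

Let $\cN$ be a sufficiently small compact neighbourhood of $\Sigma$ in
$(\R^2)^k$. It consists of configurations of distinct points of $\Omega_0$,
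and $\varphi=\varphi_\Gamma$ on it. It is also contained in $K$: by
\eqref{convex}, the vectors $n_i=\nu_{P_i^*}$ satisfy \eqref{position} for
every $\p$ near $\p^*\in\Sigma$. Hence
\begin{equation}\label{max}
\varphi\le\delta\ \hbox{ on }\cN,\qquad
\hbox{with equality exactly on }\Sigma.
\end{equation}
Since $k$ is even, two indices of the same parity are never cyclically
consecutive. By Proposition \ref{packing}, the corresponding points are at
distance greater than $2\delta$ for $\p\in\Sigma$, and hence for $\p\in\cN$.
Thus \eqref{same} holds.

Let $\p^\e$ minimize $M_\e$ on $\cN$. Comparing $\p^\e$ with a point of
$\Sigma$ and using Proposition \ref{rate}, we get $\varphi(\p^\e)\to\delta$.
By \eqref{max}, every limit point of $\p^\e$ lies in $\Sigma$, which is the
last assertion of the theorem. In particular, for small $\e$, $\p^\e$ is an
interior point of $\cN$, and so a critical point of $M_\e$. By Lemma
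\ref{critical}, $v_\e(x):=u_{\p^\e}(x/\e)$ is a solution of \eqref{pb} in
$H^2(\Omega)\cap H^1_0(\Omega)$, even in $x_3,\dots,x_N$. The same lemma
gives \eqref{profile}, because $\rho=(\delta+o(1))/\e$. \qed

\end{document}
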